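\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the Weyl law for magnetic edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Neumann realization of $(h\mathbf D-\mathbf A)^2$ in a planar domain
  can have eigenvalues below $h\inf\curl\mathbf A$. R.~L.~Frank proved that
  their number obeys a Weyl law on the boundary as $h\to0$, and that for a
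  constant field the count near the bottom of the spectrum is determined by
  the curvature.

  We give a short variational proof of both theorems under the original
  hypotheses. One change of variables makes the field exactly constant near
  the whole boundary. The eigenvalues are then counted by packing and
  covering a cylinder with congruent boxes, whose size need not depend on $h$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $P_h=(h\mathbf D-\mathbf A)^2$, $\mathbf D=-i\nabla$, be the magnetic
Neumann Laplacian in a domain $\Omega\subset\R^2$, with a positive field
$B=\curl\mathbf A$. A function which vanishes near $\partial\Omega$ has
energy at least $h\inf B$. The eigenvalues below this level are therefore
created by the boundary, and their eigenfunctions are called edge states.

The asymptotic number of edge states was found by Frank \cite{Fr}, who built
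on work of Colin de Verdi\`ere \cite{CV} and of Helffer and Morame
\cite{HeMo}. He cuts a boundary layer into boxes that shrink with $h$,
chooses a gauge in each box, and approximates the vector potential there by a
linear one. To detect the curvature he repeats this with a second family of
model operators. Fournais and Kachmar \cite{FoKa} combined the same local
approximation with coherent states to compute the sum of the eigenvalues, and
they recover Frank's Weyl law from it by differentiation. Robin conditions
and corners are treated in \cite{Ka,KaNa,KaKh}. For a constant field in a
smooth bounded domain, Fahs, Le~Treust, Raymond and V\~u~Ng\d{o}c \cite{FLRV}
obtain much finer information by a microlocal reduction to the boundary.

Our purpose is to prove Frank's two theorems more simply. We use the
variational principle, the IMS formula and standard facts about one ordinary
differential operator. The vector potential is never approximated, and we
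need no coherent states, Tauberian argument, Agmon estimates or
pseudodifferential calculus.

\subsection{Main results}

The hypotheses are those of \cite{Fr}. The domain $\Omega$ may be unbounded,
its boundary is bounded, connected and of class $C^4$, and
$\mathbf A\in C^2(\overline\Omega,\R^2)$. We put
\[
  b:=\inf_\Omega B,\qquad b':=\inf_{\partial\Omega}B,
\]
and suppose that $b>0$. The operator $P_h$ is generated by the form
$q_h[u]=\int_\Omega|(h\mathbf D-\mathbf A)u|^2\,dx$, defined on all
$u\in L_2(\Omega)$ for which it is finite. By $N(\lambda,P_h)$ we mean the
rank of the spectral projection of $P_h$ for $(-\infty,\lambda)$.

Let $\mu(\xi)$ be the first Neumann eigenvalue of
$-d^2/d\tau^2+(\xi+\tau)^2$ on $\R_+$. This function has a single minimum
point $\xi_0<0$, and we write
\[
  \Theta_0:=\mu(\xi_0),\qquad \mathcal C_1:=\frac{\mu''(\xi_0)}{6|\xi_0|}.
\]

\begin{theorem}\label{main1}
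  If $\Theta_0b'<b_0<b$, then as $h\to0$
  \[
    h^{1/2}N(hb_0,P_h)=\frac1{2\pi}
    \iint_{\{(x,\xi)\in\partial\Omega\times\R:\ B(x)\mu(\xi)<b_0\}}
    B(x)^{1/2}\,ds(x)\,d\xi+\cO(h^{1/8}).
  \]
\end{theorem}

In the second theorem $\kappa$ is the curvature of $\partial\Omega$, with
the sign that makes it non-negative for convex $\Omega$.

\begin{theorem}\label{main2}
  If $B$ is constant and $\kappa_0\in\R$, then as $h\to0$
  \begin{multline*}
    h^{1/4}N\big(h\Theta_0B+h^{3/2}\mathcal C_1B^{1/2}\kappa_0,P_h\big)\\
    =\frac{B^{1/4}}{\pi\sqrt{3|\xi_0|}}
    \int_0^{|\partial\Omega|}(\kappa(s)+\kappa_0)_+^{1/2}\,ds+\cO(h^{1/16}).
  \end{multline*}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Fr}. The remainders obtained there
are $\cO(h^{1/16})$ and $\cO(h^{1/16-\epsilon})$, respectively. The slight
improvement is a by-product of the method.

\subsection{Outline of the paper}

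In Subsection \ref{sec:coord} we take the magnetic flux as normal coordinate.
A collar of the boundary becomes a piece of a half-cylinder with field
exactly one, and only the metric has to be approximated. Up to a factor close
to one, this turns the problem into that of a form $Q-W$, where $Q$ is
invariant under rotations of the cylinder and $W$ is a function on its base.

Proposition \ref{weyl} counts the negative eigenvalues of $Q-W$. It uses a
box such that $m^2$ rotated copies fit into the collar and $m^2+m$ copies
cover it. The same packing and covering for constant $W$ determine the
spectral count of the box. Theorem \ref{main1} follows with $W=b_0/B$.

In Section \ref{sec:two} we show that the curvature acts as the scalar
potential $-h^{1/2}\mathcal C_1\kappa$, so that Theorem \ref{main2} follows
from the same proposition. Both proofs have the integer $m$ as their only
parameter. To obtain the limits it can be kept fixed while $h\to0$.

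Several ingredients are borrowed. Coordinates in which the field is constant
are used for magnetic wells in the plane, for instance in \cite{HeKo,MRV}.
The use of IMS localization in place of Neumann bracketing comes from
\cite{CV}, and the comparison of a box with a half-cylinder comes from
\cite{Fr}, where a cylinder is covered by two boxes. Our packing argument is
a variant of this and of P\'olya's tiling argument \cite{Po}. Lemma
\ref{moment} is a form of the moment identities of \cite{BeSt}. That the
curvature plays the role of a potential is known from
\cite{BeSt,HeMo,FLRV}; Proposition \ref{curv} expresses this as an elementary
inequality between quadratic forms.

Constants $C$, and those implicit in $\cO$, may depend on $\Omega$,
$\mathbf A$, $b_0$ and $\kappa_0$, but not on $h$, $\delta$, $m$ or the
functions being estimated.

\section{Auxiliary material}

\subsection{The operator on the half-line}

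The eigenvalue $\mu(\xi)$ is the bottom of the spectrum of the form
\[
  \fq_\xi[\varphi]:=\int_0^\infty
  \big(|\varphi'|^2+(\xi+\tau)^2|\varphi|^2\big)\,d\tau,
  \qquad
  \varphi\in\mathcal B:=\{\varphi\in H^1(\R_+):\ \tau\varphi\in L_2\}.
\]
We quote the following from \cite{DaHe} and \cite[Section 3.2]{FoHe}. The
eigenvalue $\mu(\xi)$ is simple, and its positive normalized eigenfunction
$\psi_\xi$ decays rapidly together with its derivatives. Both $\mu(\xi)$ and
$\psi_\xi\in\mathcal B$ depend smoothly on $\xi$. One has $\mu(-\infty)=1$ and
$\mu(+\infty)=\infty$, the only critical point of $\mu$ is $\xi_0$, and
\begin{equation}\label{eq:dh}
  \Theta_0=\xi_0^2<1,\qquad \mu''(\xi_0)=2|\xi_0|\,\psi_{\xi_0}(0)^2>0.
\end{equation}

Extension by zero and comparison with the harmonic oscillator on $\R$ give
\begin{equation}\label{eq:osc}
  \fq_\xi[\varphi]\geq\|\varphi\|^2\qquad\text{if }\varphi(0)=0.
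\end{equation}
This condition has codimension one, so the second eigenvalue of $\fq_\xi$ is
at least $1$.

For $\lambda<1$ let $\rho(\lambda)$ be the length of the interval
$\{\xi:\mu(\xi)<\lambda\}$. The function
$\zeta(\xi)=\sgn(\xi-\xi_0)(\mu(\xi)-\Theta_0)^{1/2}$ is smooth, with
$\zeta'>0$ and $\zeta'(\xi_0)^2=3\mathcal C_1|\xi_0|$. Moreover,
$\rho(\lambda)=\zeta^{-1}(z)-\zeta^{-1}(-z)$ for
$z=(\lambda-\Theta_0)_+^{1/2}$. Hence, on any half-line
$(-\infty,\lambda_1]$ with $\lambda_1<1$,
\begin{gather}
  |\rho(\lambda)-\rho(\lambda')|\leq C|\lambda-\lambda'|^{1/2},
  \label{eq:hoelder}\\
  \rho(\lambda)=2(3\mathcal C_1|\xi_0|)^{-1/2}(\lambda-\Theta_0)_+^{1/2}
  +\cO(|\lambda-\Theta_0|).\label{eq:bottom}
\end{gather}

\subsection{Flux coordinates}\label{sec:coord}

Parametrize $\partial\Omega$ by arc length as $\gamma(s)$, oriented so that
$\det(\gamma',\nu)=1$ for the inner normal $\nu$. In a thin collar we have
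$x=\gamma(s)+t\nu(s)$ and $dx_1\wedge dx_2=a\,ds\wedge dt$, where
$a=1-t\kappa(s)$. With $B_0(s):=B(\gamma(s))$ we define
\[
  \sigma:=\int_0^sB_0(s')^{1/2}\,ds',\qquad
  r:=B_0(s)^{-1/2}\int_0^t(Ba)(s,t')\,dt'.
\]
The variable $\sigma$ runs through $\T:=\R/\ell\Z$, where
$\ell:=\int_{\partial\Omega}B^{1/2}ds$. Since $d\sigma/ds$ and $\partial_tr$
are positive, $(\sigma,r)$ are $C^1$ coordinates near $\partial\Omega$, and
$r$ is comparable to $t$. For $0<\delta\leq\delta_0$, with a fixed small
$\delta_0\le1$, they map a relatively open neighborhood $\Omega_\delta$ of
$\partial\Omega$ in $\overline\Omega$ onto
\[
  Z_\delta:=\T\times[0,\delta)\subset Z:=\T\times[0,\infty).
\]

By construction, $d\sigma\wedge dr=B\,dx_1\wedge dx_2$. Therefore the $C^1$
one-form $A_1dx_1+A_2dx_2+r\,d\sigma$ is closed. After subtracting a suitable
constant multiple $\alpha\,d\sigma$ it has no period around the collar. This
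gives a real function $\phi$ on the whole collar such that
\begin{equation}\label{eq:gauge}
  \mathbf A=\nabla\phi+(\alpha-r)\nabla\sigma.
\end{equation}
Accordingly we introduce on $Z$ the operators and the form
\begin{gather*}
  X:=h^{-1/2}(hD_\sigma+r-\alpha),\qquad Y:=h^{1/2}D_r,\\
  Q[v]:=\|Xv\|^2+\|Yv\|^2,
\end{gather*}
with the maximal form domain in $L_2(Z,d\sigma dr)$. We also put
$p:=h^{-1}q_h$, and regard $B_0$ as a function of $\sigma$. The relation
\[
  u=e^{i\phi/h}v(\sigma,r)
\]
is a linear bijection between the functions in the domain of $p$ supported in
$\Omega_\delta$ and those in the domain of $Q$ supported in $Z_\delta$.

\begin{lemma}\label{coord}
  For such $u$ and $v$,
  \begin{equation}\label{eq:first}
    p[u]=(1+\cO(\delta))\,Q[v],\qquad
    \|u\|^2=(1+\cO(\delta))\int_ZB_0^{-1}|v|^2.
  \end{equation}
  If $B\equiv1$, then $\sigma=s$, $\|u\|=\|v\|$ and
  \begin{equation}\label{eq:second}
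    p[u]=Q[v]+\int_Z2\kappa r\big(|Xv|^2-|Yv|^2\big)
    +\cO\big(\|rXv\|^2+\|rYv\|^2\big).
  \end{equation}
\end{lemma}

\begin{proof}
  From \eqref{eq:gauge} and $dx=B^{-1}d\sigma dr$ we get
  \[
    p[u]=\int_Z|(Xv)\nabla\sigma+(Yv)\nabla r|^2B^{-1},\qquad
    \|u\|^2=\int_Z|v|^2B^{-1}.
  \]
  In the orthonormal frame $(\gamma',\nu)$,
  \[
    \nabla\sigma=B_0^{1/2}a^{-1}\gamma',\qquad
    \nabla r=B_0^{-1/2}Ba\,\nu+a^{-1}(\partial_sr)\gamma'.
  \]
  Now $B=B_0+\cO(r)$, $a=1+\cO(r)$ and $\partial_sr=\cO(r)$, which proves
  \eqref{eq:first}. If $B\equiv1$, then $r=t-\kappa t^2/2$. Thus
  $a^2=1-2\kappa r$ and $\partial_sr=\cO(r^2)$, which proves
  \eqref{eq:second}.
\end{proof}

\subsection{Counting with quadratic forms}

Let $q$ be $p$ or $Q$ minus a bounded real potential, and let $U$ be a
relatively open subset of $\overline\Omega$ or $Z$, respectively. We denote
by $\cN(q;U)$ the supremum of the dimensions of the spaces of functions,
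supported in $U$, on which $q$ is negative definite. We omit $U$ if it is the
whole space. The variational principle says that
$N(h\lambda,P_h)=\cN(p-\lambda)$.

Functions with disjoint supports are $q$-orthogonal. Hence
\begin{equation}\label{eq:pack}
  \sum_i\cN(q;U_i)\leq\cN(q;U)
  \qquad\text{for disjoint }U_i\subset U.
\end{equation}
In the other direction, let $\chi_i$ be finitely many real $C^1$ functions
with $\supp\chi_i\subset U_i$, $\sum\chi_i^2=1$ and
$h\sum|\nabla\chi_i|^2\leq\theta$. The IMS formula
$\sum q[\chi_iu]=q[u]+h\sum\|u\nabla\chi_i\|^2$ shows that the injective map
$u\mapsto(\chi_iu)_i$ takes a negative subspace of $q$ to a negative subspace
of $\bigoplus_i(q-\theta)$. Hence
\begin{equation}\label{eq:cover}
  \cN(q;U)\leq\sum_i\cN(q-\theta;U\cap U_i).
\end{equation}

\section{Proof of Theorem \ref{main1}}

\subsection{The model operator on a half-cylinder}

Expanding
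\begin{equation}\label{eq:fourier}
  v(\sigma,r)=\ell^{-1/2}h^{-1/4}\sum_{n\in\Z}
  e^{2\pi in\sigma/\ell}\,v_n(h^{-1/2}r),
\end{equation}
we find $\|v\|^2=\sum\|v_n\|^2$ and $Q[v]=\sum\fq_{\xi_n}[v_n]$. Here
$(\xi_n)_{n\in\Z}$ stands for the progression
$2\pi nh^{1/2}/\ell-\alpha h^{-1/2}$; outside such sums over $n$, the symbol
$\xi_0$ keeps its meaning as the minimum point of $\mu$. For $\lambda<1$
only the first eigenvalue of each summand can lie below $\lambda$. So
$N_Z(\lambda):=\cN(Q-\lambda)$ is the number of points of this progression in
an interval of length $\rho(\lambda)$, and
\begin{equation}\label{eq:cyl}
  \Big|N_Z(\lambda)-\frac{\ell\,\rho(\lambda)}{2\pi h^{1/2}}\Big|\leq1,
  \qquad\lambda<1.
\end{equation}

\begin{lemma}\label{collar}
  For $0<\delta\leq\delta_0$ and $\theta=Ch\delta^{-2}$ one has
  \begin{align*}
    \cN(p-\lambda;\Omega_\delta)&\leq N(h\lambda,P_h)
    \leq\cN(p-\lambda-\theta;\Omega_\delta)
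    &&\text{if }\lambda+\theta\leq b,\\
    \cN(Q-\lambda;Z_\delta)&\leq N_Z(\lambda)
    \leq\cN(Q-\lambda-\theta;Z_\delta)
    &&\text{if }\lambda+\theta\leq1.
  \end{align*}
\end{lemma}

\begin{proof}
  The lower bounds hold by definition. For the upper bounds apply
  \eqref{eq:cover} with two fixed functions of $r/\delta$, where $\chi_1$ is
  supported in $\{r<\delta\}$, and $\chi_2$ vanishes near the boundary and
  equals one outside the collar. The second piece contributes nothing,
  because $Q\geq1$ and $p\geq b$ on functions vanishing near the boundary.
  For $Q$ this follows from \eqref{eq:osc}. For $p$ it follows from
  $[hD_1-A_1,hD_2-A_2]=ihB$, first on $C_0^\infty(\Omega)$ and then by
  truncation at infinity and mollification.
\end{proof}

\subsection{Packing and covering}

\begin{proposition}\label{weyl}
  For every $\lambda_1<1$ there is a constant $C$ with the following
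  property. Let $W:\T\to(-\infty,\lambda_1]$ have Lipschitz constant $L$, let
  $m\geq C$ be an integer, and put $\delta=m^{-2}$. If $\epsilon\in\R$ and
  $\eta:=|\epsilon|+Lm^{-2}+hm^6\leq C^{-1}$, then
  \[
    \Big|2\pi h^{1/2}\cN(Q-W-\epsilon;Z_\delta)-\int_\T\rho(W)\,d\sigma\Big|
    \leq C\Big(\frac1m\int_\T\rho(W)\,d\sigma+\eta^{1/2}\Big).
  \]
\end{proposition}

\begin{proof}
  Let $j=m^2$ and $k=m^2+m$. For $y\in\T$ consider the box
  \[
    U_y:=\Big(y-\frac\ell{2j},\,y+\frac\ell{2j}\Big)\times[0,\delta).
  \]
  Since $Q$ is invariant under rotations,
  $N_\Box(\lambda):=\cN(Q-\lambda;U_y)$ does not depend on $y$. On $U_y$ the
  function $W+\epsilon$ differs from $W(y)$ by at most
  $\omega:=|\epsilon|+L\ell/j$.

  The $j$ boxes $U_{y+i\ell/j}$ are disjoint. The $k$ boxes $U_{y+i\ell/k}$
  cover $Z_\delta$, and neighbors overlap on arcs of length
  $\ell/j-\ell/k\geq\ell/(2m^3)$. So there is a subordinate partition
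  $\sum\chi_i(\sigma)^2=1$ with $h\sum|\chi_i'|^2\leq\theta':=Chm^6$. By
  \eqref{eq:pack} and \eqref{eq:cover}, the number
  $\cN:=\cN(Q-W-\epsilon;Z_\delta)$ satisfies
  \[
    \sum_{i=1}^jN_\Box\big(W(y+i\ell/j)-\omega\big)\leq\cN\leq
    \sum_{i=1}^kN_\Box\big(W(y+i\ell/k)+\omega+\theta'\big).
  \]
  Averaging over $y$, we obtain
  \begin{equation}\label{eq:avg}
    \frac j\ell\int_\T N_\Box(W-\omega)\,d\sigma\leq\cN\leq
    \frac k\ell\int_\T N_\Box(W+\omega+\theta')\,d\sigma.
  \end{equation}

  For a constant potential $\lambda$ and $\epsilon=0$ the same inequalities
  read
  $jN_\Box(\lambda)\leq\cN(Q-\lambda;Z_\delta)\leq kN_\Box(\lambda+\theta')$.
  Together with Lemma \ref{collar}, in which $\theta=Chm^4$, they give
  \[
    k^{-1}N_Z(\lambda-\theta-\theta')\leq N_\Box(\lambda)
    \leq j^{-1}N_Z(\lambda),\qquad\lambda<1.
  \]
  We insert this into \eqref{eq:avg}. As $\omega+\theta+\theta'\leq C\eta$,
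  for small $\eta$ all the energies stay below $(1+\lambda_1)/2$, and
  \[
    \frac j{k\ell}\int_\T N_Z(W-C\eta)\,d\sigma\leq\cN\leq
    \frac k{j\ell}\int_\T N_Z(W+C\eta)\,d\sigma.
  \]
  It remains to use \eqref{eq:cyl}, \eqref{eq:hoelder}, $k/j=1+1/m$ and
  $h\leq\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Put $W:=b_0/B_0$. This is a Lipschitz function with $W\leq b_0/b<1$. Let $m$
be large, $\delta=m^{-2}$ and $hm^6$ small, and take $\theta$ from Lemma
\ref{collar}. By \eqref{eq:first}, for $u$ supported in $\Omega_\delta$,
\begin{equation}\label{eq:compare}
  \begin{split}
    (p-\lambda)[u]&\leq(1+C\delta)\,(Q-W+\epsilon)[v],\\
    (p-\lambda-\theta)[u]&\geq(1-C\delta)\,(Q-W-\epsilon)[v],
  \end{split}
\end{equation}
where $\lambda=b_0$ and $\epsilon=C'(m^{-2}+hm^4)$. Positive factors do not
affect $\cN$, so Lemma \ref{collar} yields
\begin{equation}\label{eq:sandwich}
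  \cN(Q-W+\epsilon;Z_\delta)\leq N(h\lambda,P_h)
  \leq\cN(Q-W-\epsilon;Z_\delta).
\end{equation}
Proposition \ref{weyl}, applied to both sides, gives
\[
  h^{1/2}N(hb_0,P_h)=\frac1{2\pi}\int_\T\rho(b_0/B_0)\,d\sigma
  +\cO(m^{-1}+h^{1/2}m^3).
\]
Because $d\sigma=B^{1/2}ds$, this integral is the one in the theorem. The
limit follows on letting $h\to0$ and then $m\to\infty$. The choice
$m=\lceil h^{-1/8}\rceil$ gives the stated remainder. \qed

\section{Proof of Theorem \ref{main2}}\label{sec:two}

\subsection{The half-line operator near its minimum}

We abbreviate $\psi:=\psi_{\xi_0}$.

\begin{lemma}\label{moment}
  One has
  $\displaystyle2\int_0^\infty\tau\big((\xi_0+\tau)^2\psi^2-\psi'^2\big)\,d\tau
  =-\mathcal C_1$.
\end{lemma}

\begin{proof}
  Let $w=\psi^2$ and $V=\tau^2+2\xi_0\tau$. By \eqref{eq:dh} we have
  $\mathcal C_1=w(0)/3$ and $\psi''=V\psi$. Hence
  \[
    w''=2(\psi'^2+Vw),\qquad w'''=4Vw'+2V'w,\qquad w'(0)=w''(0)=0.
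  \]
  Integrate the first equation against $\tau$ and the second against
  $f=\tau(2\tau+\xi_0)/12$. Since $f''=1/3$ and
  $4f'V+2fV'=\tau(2V+\xi_0^2)$, integration by parts gives
  \[
    2\int_0^\infty\tau(\psi'^2+Vw)\,d\tau=w(0),\qquad
    \int_0^\infty\tau(2V+\xi_0^2)w\,d\tau=\frac{w(0)}3.
  \]
  Subtract the first identity from twice the second.
\end{proof}

Next we show that a function of energy close to $\Theta_0$ is close to a
multiple of $\psi$. Define
\[
  G_\xi\varphi:=\big(\varphi,\,(\xi+\tau)\varphi,\,-i\varphi'\big)
  \in L_2(\R_+,\C^3),\qquad g:=G_{\xi_0}\psi.
\]

\begin{lemma}\label{stable}
  For all $\xi\in\R$ and $\varphi\in\mathcal B$ there is a $c\in\C$ with
  $|c|\leq\|\varphi\|$ and
  \[
    \|G_\xi\varphi-cg\|^2\leq C\,(\fq_\xi-\Theta_0)[\varphi].
  \]
  The constant $C$ is universal.
\end{lemma}

\begin{proof}
  Note that $\|G_\xi\varphi\|^2=(\fq_\xi+1)[\varphi]$. Thus, for
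  $\Theta>\Theta_0$,
  \begin{equation}\label{eq:gap}
    \fq_\xi[\varphi]\geq\Theta\|\varphi\|^2\quad\Longrightarrow\quad
    \|G_\xi\varphi\|^2\leq\frac{\Theta+1}{\Theta-\Theta_0}\,
    (\fq_\xi-\Theta_0)[\varphi].
  \end{equation}
  If $|\xi-\xi_0|\geq1$, take $c=0$ and $\Theta=\min_\pm\mu(\xi_0\pm1)$.
  Otherwise write $\varphi=c\psi_\xi+\varphi^\perp$ with
  $\varphi^\perp\perp\psi_\xi$. Then
  \begin{align*}
    G_\xi\varphi-cg&=c\,(G_\xi\psi_\xi-g)+G_\xi\varphi^\perp,\\
    (\fq_\xi-\Theta_0)[\varphi]&=|c|^2(\mu(\xi)-\Theta_0)
    +(\fq_\xi-\Theta_0)[\varphi^\perp].
  \end{align*}
  Since $\psi_\xi$ is smooth in $\xi$ and the minimum is non-degenerate,
  $\|G_\xi\psi_\xi-g\|^2\leq C(\xi-\xi_0)^2\leq C'(\mu(\xi)-\Theta_0)$.
  Finally, \eqref{eq:gap} applies to $\varphi^\perp$ with $\Theta=1$.
\end{proof}

\subsection{The curvature as a potential}

\begin{proposition}\label{curv}
  Let $B\equiv1$ and $0<\delta\leq\delta_0$. If $u$ is supported in
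  $\Omega_\delta$, then
  \[
    \Big|p[u]-Q[v]+h^{1/2}\mathcal C_1\int_Z\kappa|v|^2\Big|
    \leq C\big(\delta\,(Q-\Theta_0)[v]+h\delta^{-1}\|v\|^2\big).
  \]
\end{proposition}

\begin{proof}
  Let $F:=(v,Xv,Yv)$ and
  $M:=\kappa(\sigma)\diag(h^{1/2}\mathcal C_1,2r,-2r)$. By \eqref{eq:second}
  the left side is at most $|\langle MF,F\rangle|+C\|rF\|^2$.

  In the expansion \eqref{eq:fourier} the coefficients of $F$ are
  $G_{\xi_n}v_n$. We apply Lemma \ref{stable} to each of them and sum. This
  gives $F=F_0+R$, where
  \[
    F_0=f(\sigma)\,h^{-1/4}g(h^{-1/2}r),\qquad\|f\|\leq\|v\|,\qquad
    \|R\|^2\leq C(Q-\Theta_0)[v].
  \]
  The decay of $g$ implies $\|rF_0\|\leq Ch^{1/2}\|v\|$. Since $F$ vanishes
  for $r\geq\delta$, we also have $\|rF\|\leq\|rF_0\|+\delta\|R\|$. Therefore
  \[
    \|rF\|+\|MF\|+\|MF_0\|\leq CS,\qquad S:=h^{1/2}\|v\|+\delta\|R\|.
  \]
  Integrating first in $r$ and using Lemma \ref{moment}, we see that
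  $\langle MF_0,F_0\rangle=0$. Hence
  \[
    |\langle MF,F\rangle|=|\langle MF,R\rangle+\langle R,MF_0\rangle|
    \leq CS\|R\|\leq C\delta^{-1}S^2.
  \]
  The total error is thus at most
  $C\delta^{-1}S^2\leq2C(h\delta^{-1}\|v\|^2+\delta\|R\|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

The identity $P_h=B^2((h/B)\mathbf D-\mathbf A/B)^2$ reduces the theorem to
the case $B\equiv1$. Put
\[
  \lambda:=\Theta_0+h^{1/2}\mathcal C_1\kappa_0,\qquad
  W:=\Theta_0+h^{1/2}\mathcal C_1(\kappa+\kappa_0).
\]
As before, let $m$ be large, $\delta=m^{-2}$ and $hm^6$ small. By Proposition
\ref{curv}, for $u$ supported in $\Omega_\delta$,
\[
  (p-\lambda)[u]=(1+\cO(\delta))(Q-\Theta_0)[v]-\int_Z(W-\Theta_0)|v|^2
  +\cO(h\delta^{-1})\|v\|^2.
\]
Since $Q\geq\Theta_0$ and $W-\Theta_0=\cO(h^{1/2})$, the inequalities
\eqref{eq:compare} hold with $\epsilon=C'(h^{1/2}m^{-2}+hm^4)$. Consequently
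so does \eqref{eq:sandwich}.

The Lipschitz constant of $W$ is $\cO(h^{1/2})$, and by \eqref{eq:bottom}
\[
  \int_\T\rho(W)\,d\sigma=\frac{2h^{1/4}}{\sqrt{3|\xi_0|}}
  \int_0^{|\partial\Omega|}(\kappa+\kappa_0)_+^{1/2}\,ds+\cO(h^{1/2}).
\]
Proposition \ref{weyl}, now with $\eta=\cO(h^{1/2}m^{-2}+hm^6)$, gives
\[
  h^{1/4}N(h\lambda,P_h)=\frac1{\pi\sqrt{3|\xi_0|}}
  \int_0^{|\partial\Omega|}(\kappa+\kappa_0)_+^{1/2}\,ds
  +\cO(m^{-1}+h^{1/4}m^3).
\]
The choice $m=\lceil h^{-1/16}\rceil$ completes the proof. \qed

\begin{thebibliography}{FLRV}

\bibitem[BeSt]{BeSt} A. Bernoff, P. Sternberg, \emph{Onset of
  superconductivity in decreasing fields for general domains}. J. Math. Phys.
  \textbf{39} (1998), 1272--1284.

\bibitem[CV]{CV} Y. Colin de Verdi\`ere, \emph{L'asymptotique de Weyl pour
  les bouteilles magn\'etiques}. Comm. Math. Phys. \textbf{105} (1986),
  327--335.

\bibitem[DaHe]{DaHe} M. Dauge, B. Helffer, \emph{Eigenvalues variation I.
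  Neumann problem for Sturm--Liouville operators}. J. Differential Equations
  \textbf{104} (1993), 243--262.

\bibitem[FLRV]{FLRV} R. Fahs, L. Le Treust, N. Raymond, S. V\~u Ng\d{o}c,
  \emph{Boundary states of the Robin magnetic Laplacian}. arXiv:2308.16817.

\bibitem[FoHe]{FoHe} S. Fournais, B. Helffer, \emph{Spectral methods in
  surface superconductivity}. Birkh\"auser, Boston, 2010.

\bibitem[FoKa]{FoKa} S. Fournais, A. Kachmar, \emph{On the energy of bound
  states for magnetic Schr\"odinger operators}. J. London Math. Soc.
  \textbf{80} (2009), 233--255; arXiv:0810.0122.

\bibitem[Fr]{Fr} R. L. Frank, \emph{On the asymptotic number of edge states
  for magnetic Schr\"odinger operators}. Proc. London Math. Soc. \textbf{95}
  (2007), 1--19; arXiv:math-ph/0603046.

\bibitem[HeKo]{HeKo} B. Helffer, Yu. A. Kordyukov, \emph{Accurate
  semiclassical spectral asymptotics for a two-dimensional magnetic
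  Schr\"odinger operator}. arXiv:1312.5488.

\bibitem[HeMo]{HeMo} B. Helffer, A. Morame, \emph{Magnetic bottles in
  connection with superconductivity}. J. Funct. Anal. \textbf{185} (2001),
  604--680.

\bibitem[Ka]{Ka} A. Kachmar, \emph{Weyl asymptotics for magnetic
  Schr\"odinger operators and de Gennes' boundary condition}.
  arXiv:0709.1032.

\bibitem[KaKh]{KaKh} A. Kachmar, A. Khochman, \emph{Spectral asymptotics for
  magnetic Schr\"odinger operators in domains with corners}. arXiv:1208.1127.

\bibitem[KaNa]{KaNa} A. Kachmar, M. Nasrallah, \emph{Semi-classical trace
  asymptotics for magnetic Schr\"odinger operators with Robin condition}.
  arXiv:1409.4891.

\bibitem[MRV]{MRV} L. Morin, N. Raymond, S. V\~u Ng\d{o}c, \emph{Eigenvalue
  asymptotics for confining magnetic Schr\"odinger operators with complex
  potentials}. arXiv:2201.07465.

\bibitem[Po]{Po} G. P\'olya, \emph{On the eigenvalues of vibrating
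  membranes}. Proc. London Math. Soc. \textbf{11} (1961), 419--433.

\end{thebibliography}

\end{document}
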